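# Conic bundles as schemes of subalgebras: a short proof of the Chan–Ingalls correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and Ingalls proved that the Brauer–Severi scheme gives a bijection from locally Clifford algebras of rank four to flat conic bundles. Its inverse is the endomorphism algebra of the Euler extension. We prove the full theorem from one observation: left ideals of corank two are the same as subalgebras of corank one. The proof needs one line of computation in a Clifford algebra, never distinguishes smooth from singular conics, and works over any scheme.

## 1. Introduction

### Previous results

Let $Z$ be a smooth variety in characteristic different from 2. Chan and Ingalls [CI, Theorems 6.2, 7.8, 7.12; we use the arXiv numbering] proved the following.

- The Brauer–Severi scheme of the even Clifford algebra of a ternary quadratic form is the conic bundle of that form.
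- The maps $A\mapsto \mathrm{BS}(A)$ and $X\mapsto \pi_*\mathcal{E}nd(J_X)$ are inverse bijections between locally Clifford algebras of rank four and flat conic bundles $\pi:X\to Z$. Here $J_X$ is the dual Euler extension.
- The bundle $J_X$ is the universal cyclic representation.

The correspondence between ternary forms and algebras is known over very general bases, by work of Venkata Balaji [VB], Gross–Lucianovic [GL] and Voight [Vo].

The simplest proof of the bijection that I know is Kuznetsov's [Ku, Proposition 2.7], for reduced schemes of finite type over a field of characteristic not 2. He computes the multiplication table for a diagonal form, recovers the form from the commutator, and compares products at geometric points. This argument avoids the Brauer–Severi scheme, so it does not give the assertions about $\mathrm{BS}(A)$ and its universal representation.

For Severi–Brauer varieties, the bundle $J_X$ goes back to Quillen [Q, §8.4]. It is the basis of Kollár's geometric treatment [Ko].

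### What is new

The contribution is a simpler proof of the whole theorem. It consists of three short lemmas.

| Step in [CI] | Replacement |
|---|---|
| Embedding $\mathrm{BS}(A)$ by a Tor computation and separation of points and tangent vectors | $\mathrm{BS}(A)$ parametrises subalgebras of corank one (Lemma 1) |
| Finding its equation from the minors of a $4\times4$ matrix | A one-line identity (Lemma 2) |
| Classifying the fibre algebras, then treating smooth conics, line pairs and double lines separately | One non-splitting argument (Lemma 3) |
| Gluing a total Clifford algebra | No longer needed |

Kuznetsov's route needs a further argument to reach the Brauer–Severi statements. Here those statements are proved directly, and the bijection is a formal consequence. No multiplication table, diagonalisation or reducedness is used. The theorem therefore holds over every scheme, including in characteristic 2 once "locally Clifford" is suitably phrased.

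The map $I\mapsto\mathcal O+I$ and the use of the largest left ideal in a hyperplane come from [CI, §6]. The new step is to identify the image of this map as the scheme of subalgebras, and to deduce both the equation of the conic and the non-splitting from that description. No result of [CI], [Ku], [GL], [VB] or [Vo] is used in the proofs.

## 2. Definitions and statement

Let $Z$ be any scheme. A *subbundle* of a vector bundle is a subsheaf with locally free quotient. A *hyperplane* is a subbundle with invertible quotient. We write $p:\mathbb P(E)\to Z$ for the scheme of hyperplanes in $E$, so that $p_*\mathcal O(1)=E$.

An *algebra* is an associative unital $\mathcal O_Z$-algebra $A$ that is locally free of rank four. Subalgebras contain 1. Since 1 vanishes nowhere, $A/\mathcal O$ is a bundle of rank three, and $\mathbb P(A/\mathcal O)$ parametrises the hyperplanes of $A$ containing 1.

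### Brauer–Severi schemes

For a $Z$-scheme $T$, the $T$-points of $\mathrm{BS}(A)$ are the left ideals $I\subset A_T$ such that $A_T/I$ is locally free of rank two [VdB]. The universal quotient $J$, with its section 1, is the *universal cyclic representation*. These objects commute with base change by definition.

### Clifford algebras

A *ternary form* is a quadratic form $q:V\to L$, where $V$ is a bundle of rank three and $L$ is a line bundle. Put
$$b(u,v)=q(u+v)-q(u)-q(v).$$
Let $X(q)\subset\mathbb P(V^*)$ be the scheme of line subbundles of $V$ on which $q$ vanishes.

We call $q$ *nowhere zero* if it is nonzero on every fibre. Being zero as a function and being zero as a polynomial are equivalent here, because the values at $e_i$ and $e_i+e_j$ determine the coefficients in a basis $(e_i)$.

We use only the basic properties of the even Clifford algebra $\mathrm{Cl}_0(q)$ of [BK]. It commutes with base change. When $L$ is trivialised, it is the even part of the usual Clifford algebra, in which $v^2=q(v)$. The usual monomial basis shows that multiplication induces an isomorphism
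$$\Lambda^2V\otimes L^{-1}\cong \mathrm{Cl}_0(q)/\mathcal O. \tag{1}$$

Call an algebra *admissible* if, Zariski locally, it is the even Clifford algebra of a nowhere zero ternary form. Call it *locally Clifford* if, Zariski locally, it is the full Clifford algebra of a binary form, possibly degenerate or zero. Imposing the latter condition on stalks, as in [CI], is equivalent, since an isomorphism on a stalk extends to a neighbourhood.

### Conic bundles

Let $E$ have rank three. A *relative conic* is a closed subscheme $X\subset\mathbb P=\mathbb P(E)$ that is defined, locally on $Z$, by a nowhere zero quadratic form. The local equations are unique up to units, so they span a line subbundle of $\mathrm{Sym}^2E$. Thus $X=X(q)$ for a global nowhere zero form $q$ on $E^*$. A *flat conic bundle* is a $Z$-scheme $\pi:X\to Z$ isomorphic to a relative conic, as in [CI, §2].

Locally on $Z$ there is an exact sequence
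$$0\to\mathcal O_{\mathbb P}(-2)\to\mathcal O_{\mathbb P}\to\mathcal O_X\to0,$$
which stays exact after any base change. The cohomology of $\mathbb P^2$ gives
$$\pi_*\mathcal O_X(-1)=0,\qquad \pi_*\mathcal O_X=\mathcal O_Z,\qquad \pi_*\mathcal O_X(1)=E. \tag{2}$$
It also shows that $N:=R^1\pi_*\mathcal O_X(-1)$ is locally $R^2p_*\mathcal O(-3)$. So $N$ is a line bundle whose formation commutes with base change.

Let $\omega=\omega_{X/Z}$. By adjunction, $\omega$ differs from $\mathcal O_X(-1)$ by a line bundle from $Z$, and $R^1\pi_*\omega=R^2p_*\omega_{\mathbb P/Z}=\mathcal O_Z$. The projection formula identifies that line bundle:
$$\mathcal O_X(-1)\cong\omega\otimes\pi^*N. \tag{3}$$

Since $\pi_*\omega=0$, we have $\mathrm{Ext}^1(\omega^{-1},\mathcal O_X)=H^1(X,\omega)=H^0(Z,\mathcal O_Z)$. The class 1 defines the *dual Euler extension*
$$0\to\mathcal O_X\xrightarrow{\,s\,}J_X\to\omega^{-1}\to0.$$
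Any other unit gives an isomorphic pair $(J_X,s)$, by rescaling the surjection. Put
$$\mathcal A(X)=\pi_*\mathcal{E}nd(J_X).$$

### The theorem

**Theorem.** *Let $Z$ be any scheme.*

**(a)** *For every ternary form $q$, possibly zero on some fibres, $\mathrm{BS}(\mathrm{Cl}_0(q))=X(q)$ as closed subschemes of $\mathbb P(V^*)$.*

**(b)** *Let $A$ be admissible. Then $X=\mathrm{BS}(A)$ is a flat conic bundle, its universal cyclic representation is $(J_X,s)$, and the action of $A$ gives an isomorphism $A\cong\mathcal A(X)$.*

**(c)** *Let $X\cong X(q)$ be a flat conic bundle, with $q$ nowhere zero. Then $\mathcal A(X)\cong\mathrm{Cl}_0(q)$. Evaluation at $s$ is a surjection $\pi^*\mathcal A(X)\to J_X$. The resulting morphism $X\to\mathrm{BS}(\mathcal A(X))$ is an isomorphism, under which $J_X$ is the universal cyclic representation.*

**(d)** *If 2 is invertible on $Z$, an algebra is admissible if and only if it is locally Clifford.*

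*Consequently, $\mathrm{BS}$ and $\mathcal A$ are inverse bijections between isomorphism classes of admissible algebras and of flat conic bundles. Every admissible algebra is globally an even Clifford algebra.*

## 3. Proof

**Lemma 1.** *For any algebra $A$, the map $I\mapsto\mathcal O\oplus I$ identifies $\mathrm{BS}(A)$ with the closed subscheme of $\mathbb P(A/\mathcal O)$ parametrising hyperplanes that are subalgebras. On $X=\mathrm{BS}(A)$ there is an exact sequence*
$$0\to\mathcal O_X\xrightarrow{\,1\,}J\to\mathcal O_X(1)\to0. \tag{4}$$

*Proof.* We compare $T$-points, writing $A$ for $A_T$.

Let $I$ be a left ideal with $A/I$ locally free of rank two. The section 1 generates $A/I$ as an $A$-module, so it vanishes in no fibre. Hence the sum $H=\mathcal O+I$ is direct and $H$ is a hyperplane. It is a subalgebra because $I\cdot I\subset I$.

Conversely, let $H$ be a hyperplane and a subalgebra. Right multiplication on the line bundle $A/H$ gives a linear map
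$$\chi:H\to\mathcal{E}nd(A/H)=\mathcal O,\qquad \chi(1)=1.$$
Its kernel $I=\{h\in H: Ah\subset H\}$ is the largest left ideal of $A$ contained in $H$. We have $H=\mathcal O\oplus I$, so $A/I$ is an extension of $A/H$ by $\mathcal O$ and is locally free of rank two. If also $H=\mathcal O\oplus I'$ with $I'$ a left ideal, then $I'\subset I$, and hence $I'=I$.

Thus $I\mapsto\mathcal O\oplus I$ is a bijection, natural in $T$. Being a subalgebra is a closed condition on $H$, namely the vanishing of the product map $H\otimes H\to A/H$. Finally, (4) is the universal case of $0\to H/I\to A/I\to A/H\to0$. ∎

**Lemma 2.** *For every ternary form $q$, we have $\mathrm{BS}(\mathrm{Cl}_0(q))=X(q)$.*

*Proof.* Put $A=\mathrm{Cl}_0(q)$. The pairing $V\otimes\Lambda^2V\to\det V$ is perfect, so $\ell\mapsto\ell\wedge V$ identifies lines in $V$ with hyperplanes in $\Lambda^2V$. By (1), this gives $\mathbb P(V^*)=\mathbb P(A/\mathcal O)$.

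Take a $T$-point $\ell$. Locally on $T$, trivialise $L$ and choose a basis $v,x,y$ of $V_T$ with $v$ spanning $\ell$. The corresponding hyperplane is $H=\mathcal O+vV_T$, and $xy$ is a basis of $A_T/H$. For $u,w\in V_T$, the relation $uv=b(u,v)-vu$ gives
$$(vu)(vw)=b(u,v)\,vw-q(v)\,uw. \tag{5}$$
If $q(v)=0$, this shows that $H$ is a subalgebra. If $H$ is a subalgebra, taking $u=x$ and $w=y$ shows that $q(v)=0$. Now apply Lemma 1. ∎

**Lemma 3.** *Let $A$ be an algebra such that $X=\mathrm{BS}(A)$ is a relative conic in $\mathbb P(A/\mathcal O)$. Then $(J,1)\cong(J_X,s)$, and the action map $A\to\pi_*\mathcal{E}nd(J)$ is an isomorphism.*

*Proof.*

*Step 1: the $A$-linear map $A\to\pi_*J$, $a\mapsto a\cdot1$, is an isomorphism.* By (2), pushing forward (4) gives an exact sequence
$$0\to\mathcal O\to\pi_*J\to A/\mathcal O.$$
The sequence $0\to\mathcal O\to A\to A/\mathcal O\to0$ maps to it by the identity on both ends. So the middle map is an isomorphism.

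*Step 2: the sequence (4) splits on no fibre.* By base change, we may assume $Z=\operatorname{Spec}k$ with $k$ a field. Suppose that $\sigma:\mathcal O_X(1)\to J$ is a splitting. By (2), every map
$$\mathcal O_X(1)\to J\cong\mathcal O_X\oplus\mathcal O_X(1)$$
is a scalar multiple of $\sigma$. In particular, $a\sigma\in k\sigma$ for every $a\in A$.

Take global sections and use Step 1. We get $A=k\oplus M$, where $M=\sigma(H^0(\mathcal O_X(1)))$, and left multiplication by each $a\in A$ acts on $M$ as a scalar. Every hyperplane containing 1 has the form $k\oplus M'$ with $M'\subset M$, and is therefore a subalgebra. By Lemma 1, the quadratic equation of $X$ vanishes at every $k$-point of the plane. So it is zero, a contradiction.

*Step 3: conclusion.* By Step 2, the extension class of (4) is a nowhere vanishing section $\varepsilon$ of the line bundle $N$. Hence $N$ is trivial, (3) gives $\mathcal O_X(1)\cong\omega^{-1}$, and the class of (4) is a unit. This proves $(J,1)\cong(J_X,s)$.

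Twisting (4) by $\mathcal O_X(-1)$ and pushing forward gives
$$0\to\pi_*J(-1)\to\mathcal O_Z\xrightarrow{\,\varepsilon\,}N,$$
so $\pi_*J(-1)=0$. Now consider
$$A\longrightarrow\pi_*\mathcal{E}nd(J)\xrightarrow{\ f\mapsto f(1)\ }\pi_*J.$$
The second map has kernel $\pi_*\mathcal{H}om(\mathcal O_X(1),J)=\pi_*J(-1)=0$. The composite is an isomorphism by Step 1. Hence both maps are isomorphisms. ∎

**Proof of the Theorem.**

(a) This is Lemma 2.

(b) Being a relative conic is a local condition on $Z$. So Lemma 2 shows that $\mathrm{BS}(A)\subset\mathbb P(A/\mathcal O)$ is a relative conic, and Lemma 3 applies.

(c) Put $A=\mathrm{Cl}_0(q)$ and identify $X$ with $\mathrm{BS}(A)$ by (a). Part (b) identifies $(J_X,s)$ with $(J,1)$ and $\mathcal A(X)$ with $A$. Evaluation at $s$ becomes the universal quotient $\pi^*A\to J$, whose classifying morphism is the identity.

(d) Suppose that $L=\mathcal O$ and $V=\mathcal Ov\perp W$, where $q(v)$ is a unit and $W$ has basis $x,y$. By (5), the map $w\mapsto vw$ extends to a homomorphism
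$$\mathrm{Cl}\bigl(W,\,-q(v)\,q|_W\bigr)\to\mathrm{Cl}_0(q).$$
It sends the basis $1,x,y,xy$ to the basis $1,vx,vy,-q(v)xy$, so it is an isomorphism.

Every binary form occurs on the left, by taking $q(v)=-1$. Conversely, a nowhere zero ternary form locally has a vector $v$ with $q(v)$ a unit. If 2 is invertible, then $b(v,v)=2q(v)$ is a unit, so $V=\mathcal Ov\perp v^\perp$. ∎

## 4. Two complements

The proof of the main theorem is complete. The same lemmas also give the other known descriptions of these algebras. We use the following criterion:

$$A\text{ is admissible}\iff \mathrm{BS}(A)\subset\mathbb P(A/\mathcal O)\text{ is a relative conic}. \tag{6}$$

The forward implication was shown in the proof of (b). Conversely, if $\mathrm{BS}(A)=X(q)$ is a relative conic, then Lemma 3 and (c) give $A\cong\mathcal A(X(q))\cong\mathrm{Cl}_0(q)$.

Following [CI], call $A$ *quaternion* if there is a linear map $t:A\to\mathcal O$ such that $t(1)=2$ and $x^2-t(x)x\in\mathcal O$ for every local section $x$. This says that a quadratic map $A\to A/\mathcal O$ is zero, so the property is preserved by base change. The next statement, together with the Theorem, contains [CI, Theorem 4.8].

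**Proposition 4.** *An algebra is admissible if and only if it is quaternion and each fibre $A\otimes k(z)$ is generated by two elements. If $Z$ is quasi-compact, it suffices to check the fibres at closed points.*

*Proof.* An admissible algebra is $\pi_*\mathcal{E}nd(J)$, where $J$ has rank two and $\pi_*\mathcal O_X=\mathcal O_Z$. It is therefore quaternion by Cayley–Hamilton.

Now let $A$ be any quaternion algebra, and let $H\subset p^*A$ be the universal hyperplane on $\mathbb P(A/\mathcal O)$. The product map $H\otimes H\to p^*A/H=\mathcal O(1)$ kills $1\otimes x$, $x\otimes1$ and $x\otimes x$. So it factors through the line bundle
$$\Lambda^2(H/\mathcal O)\cong p^*\det(A/\mathcal O)\otimes\mathcal O(-1).$$
By Lemma 1, $\mathrm{BS}(A)$ is thus the zero scheme of a section of $\mathcal O(2)\otimes p^*\det(A/\mathcal O)^{-1}$. Such a section is a ternary form $q_A$.

The form $q_A$ is nonzero at $z$ exactly when some hyperplane $\langle1,x,y\rangle$ of $A\otimes k(z)$ is not a subalgebra. In that case $x$ and $y$ generate the fibre. Conversely, two generators lie with 1 in a hyperplane, which cannot be a subalgebra. The equivalence now follows from (6).

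The last assertion holds because the vanishing locus of $q_A$ in $Z$ is closed. ∎

Up to twist, $q_A$ is the canonical exterior form $x\wedge y\mapsto1\wedge x\wedge y\wedge xy$ of [GL] and [Vo]. Lemma 1 explains why this form is the equation of the Brauer–Severi scheme.

Finally, we recover Kuznetsov's strengthening [Ku, Proposition 2.7], in any characteristic and without a chosen splitting of $\mathcal O\subset A$.

**Corollary 5.** *Let $Z$ be reduced, and suppose that every geometric fibre of $A$ is the even Clifford algebra of a nonzero ternary form. Then $A\cong\mathrm{Cl}_0(q)$ for a nowhere zero form $q$, unique up to isomorphism and twisting by a line bundle.*

*Proof.* Locally choose a basis $1,e_1,e_2,e_3$ of $A$. Define a linear form $t$ by setting $t(1)=2$ and letting $t(e_i)$ be the coefficient of $e_i$ in $e_i^2$. Each geometric fibre is quaternion by Proposition 4, and its trace necessarily agrees with $t$. So $x^2-t(x)x$ vanishes in every geometric fibre of $A/\mathcal O$. Since $Z$ is reduced, it vanishes in $A/\mathcal O$.

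Thus $A$ is locally quaternion, and $\mathrm{BS}(A)$ is locally cut out by the form $q_A$. Its geometric fibres are conics by Lemma 2, so $q_A$ is nowhere zero. By (6), $A$ is admissible, and the Theorem gives $A\cong\mathrm{Cl}_0(q)$.

For uniqueness, (1) identifies $(A/\mathcal O)^*$ with $V\otimes\det V^*\otimes L$. By Lemma 2, the corresponding twist of $q$ is the equation of $\mathrm{BS}(A)\subset\mathbb P(A/\mathcal O)$, which depends only on $A$. ∎
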